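# Classification of Travelling Waves for Higher Order KdV Equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the real nonsingular travelling waves of the Lax type KdV equation of every order $2n+1$, without assuming an ansatz, periodicity or boundedness. For odd $n$ they are constants, solitons and cnoidal waves. For even $n$ there is exactly one more family, which has genus two and is generically not periodic. For any linear combination of the flows, we obtain a sharp genus bound from the dispersionless velocity. We also treat complex elliptic solutions $m(m+1)\wp+\beta$ at all orders. The branch $m=3$ exists for every $n\ge3$, and we count its solutions. Every branch with $m\ge3$ is finite up to scaling, and $m$ is bounded by a constant independent of $n$.

## 1 Introduction

Travelling waves are the simplest solutions of a soliton equation. For the third order KdV equation, one quadrature gives all of them. The Lax operator $L=\partial_x^2-u$ also generates an equation of each order $2n+1$ [1]. Its travelling waves obey an ordinary differential equation of order $2n$, whose general complex solution is hyperelliptic of genus $n$ [2,3]. One might therefore expect new kinds of waves at every order.

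Hayashi, Shigemoto and Tsukioka [4] substituted

$$u_x^2=k_3u^3+k_2u^2+k_1u+k_0 \tag{1.1}$$

into the equations up to ninth order. They found the branches $k_3=2,\ 2/3,\ 1/3,\ 1/5$, computed the velocities, and argued that the first branch persists at all orders. This persistence also follows from finite-gap theory [3]; see [5] for a flow that generates the hierarchy. The other branches are Lamé potentials, which are known to be stationary for suitable *combinations* of flows [6].

At fifth order, genus two solutions go back to [2], pairs of solitons with a common velocity were studied by Lou [7], and the decaying stationary solutions were classified by Albert and Nguyen [8]. To our knowledge, the travelling waves of a prescribed equation of arbitrary order have not been classified.

In this paper we prove three results.

1. A real nonsingular travelling wave of the $(2n+1)$-th order equation has genus at most one for odd $n$, and at most two for even $n$. We determine exactly which profiles occur (Theorem 1).
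2. For a combination of flows with dispersionless limit $u_t=f(u)u_x$, the genus is at most $k$ if $f^{(k)}$ does not change sign. Constants, solitons and cnoidal waves are the only nonsingular waves if and only if $f$ is monotone (Theorem 2).
3. Over $\mathbb C$, the third branch of Eq.(1.1) contains elliptic solutions for every $n\ge3$, the third and later branches are finite up to scaling, and the number of branches is bounded independently of $n$ (Theorem 3).

The first two results rest on a positive integral representation by Dirichlet averages [9]. It is a relative of Hunter's positivity theorem for symmetric polynomials [10]. Similar averages appear in Whitham theory [11,12], where Grava [11] bounded the number of phases by the sign of a derivative of the initial data. The third result is proved by $p$-adic arguments.

Section 2 reduces the problem to algebraic conditions on a spectral polynomial. Section 3 shows that this polynomial has real roots for every nonsingular real solution. Section 4 contains the classification, and section 5 treats Eq.(1.1). The last section gives a summary and the remaining questions.

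## 2 Travelling waves for the Lax type higher order KdV equations

The formalism of this section is standard [3]. We write the spectral problem as $L\psi=(\lambda/4)\psi$ and put

$$\mathcal D=\partial_x^3-4u\partial_x-2u_x,\qquad \mathcal Q[G]=(\lambda+4u)G^2+G_x^2-2GG_{xx}.$$

Products $\psi_1\psi_2$ of solutions of the spectral problem span the solution space of

$$\mathcal DG=\lambda G_x. \tag{2.1}$$

Direct computation gives $\mathcal Q[G]_x=-2G(\mathcal DG-\lambda G_x)$ and $\mathcal Q[\psi_1\psi_2]=W(\psi_1,\psi_2)^2$, where $W$ is the Wronskian.

The equation $\mathcal Q[G]=\lambda$ determines a unique formal series $G=\sum_{j\ge0}G_j\lambda^{-j}$ with $G_0=1$. Each $G_j$ is a differential polynomial of weight $2j$, where $\partial_x^iu$ has weight $i+2$, and $G_{j+1,x}=\mathcal DG_j$. The $(2n+1)$-th order KdV equation is

$$u_t=K_n[u]:=-\tfrac12G_{n+1,x}. \tag{2.2}$$

Thus $K_0=u_x$, $K_1=u_{3x}-6uu_x$ and $K_2=u_{5x}-10uu_{3x}-20u_xu_{2x}+30u^2u_x$, as in [4]. We also consider real combinations

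$$u_t=\sum_{j=0}^n\gamma_jK_j[u],\qquad \gamma_n\ne0,\quad n\ge1. \tag{2.3}$$

Dropping derivatives in $\mathcal Q$ gives $G=(1+4u/\lambda)^{-1/2}$. The dispersionless limit of Eq.(2.3) is therefore $u_t=f(u)u_x$, with

$$f(u)=\varphi(-4u),\qquad \varphi(\sigma)=\sum_j\gamma_j\frac{(3/2)_j}{j!}\sigma^j, \tag{2.4}$$

where $(a)_j=a(a+1)\cdots(a+j-1)$.

We call $u(x)$ a *profile* if $u(x+ct)$ solves the equation for some $c$. We call it *nonsingular* if it is real and smooth on all of $\mathbb R$. The *genus* of $u$ is the least $g$ for which a relation

$$K_g+b_1K_{g-1}+\cdots+b_gK_0=0 \tag{2.5}$$

holds with constant $b_i$. The $b_i$ are then unique, so they are real if $u$ is real. A profile of Eq.(2.3) has $g\le n$.

Put $b_0=1$ and $F_i=\sum_{j\le i}b_{i-j}G_j$. By Eq.(2.5), the monic polynomial $F=\sum_{i=0}^gF_i\lambda^{g-i}$ solves Eq.(2.1). Hence

$$R(\lambda)=\mathcal Q[F]=\prod_{i=0}^{2g}(\lambda-E_i)$$

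is independent of $x$. Define

$$A(s)=\prod_{i=0}^{2g}(1-E_is)^{-1/2}=\sum_ja_js^j,\qquad a_j=0\quad(j<0).$$

The uniqueness of $G$ gives

$$G=\lambda^{-g}A(1/\lambda)F,\qquad K_j=-\frac12\sum_{i=1}^ga_{j+1-i}F_{i,x}. \tag{2.6}$$

The same argument applies to any monic polynomial solution of Eq.(2.1). If its degree is $d$, the $K_j$ span a space of dimension at most $d$, so $d\ge g$. Moreover, the leading coefficient of any polynomial solution is constant. Thus $F$ is the unique monic solution of least degree. This has two consequences.

* For no $E\in\mathbb C$ is $F(\cdot,E)\equiv0$, since otherwise $F/(\lambda-E)$ would be a solution of lower degree.
* The shift $u\to u+\beta$ preserves the genus and sends $E_i$ to $E_i-4\beta$.

Since $K_0,\dots,K_{g-1}$ are linearly independent, so are $F_{1,x},\dots,F_{g,x}$. Put $\alpha_l=\sum_j\gamma_ja_{j-l}$. By Eq.(2.6), a function of genus $g\ge1$ is a profile of Eq.(2.3) if and only if

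$$\alpha_1=\cdots=\alpha_{g-1}=0,\qquad\text{and then } c=\alpha_0. \tag{2.7}$$

For Eq.(2.2) this reads

$$a_{n-1}=a_{n-2}=\cdots=a_{n+1-g}=0,\qquad c=a_n. \tag{2.8}$$

There is no condition when $g=1$.

## 3 Nonsingular solutions of finite genus

For smooth spectral curves, the reality conditions below are classical [3]. We give a direct proof, because we cannot assume that $R$ has simple roots or that $u$ is bounded.

### 3.1 Bounded solutions

Let $u$ be nonsingular of genus $g$, with $u,u_x,\dots,\partial_x^{2g}u$ bounded. Then $F$, $F_x$ and $F_{xx}$ are bounded in $x$ for each $\lambda$.

Fix $\operatorname{Im}\lambda>0$. By Weyl's theorem there are nonzero solutions $\psi_\pm$ that are square integrable near $\pm\infty$. Since $u$ is bounded, $\psi_\pm$ and $\psi_{\pm,x}$ tend to zero there. Integrating $(\operatorname{Im}\bar\psi\psi_x)_x=\frac14\operatorname{Im}\lambda\,|\psi|^2$ gives

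$$\operatorname{Im}\bar\psi_+\psi_{+,x}<0<\operatorname{Im}\bar\psi_-\psi_{-,x}.$$

So $\psi_\pm$ are independent and never vanish, and $w=\psi_{-,x}/\psi_--\psi_{+,x}/\psi_+$ has positive imaginary part.

Write $F=C_+\psi_+^2+C_0\psi_+\psi_-+C_-\psi_-^2$. The expression

$$F\psi_x^2-F_x\psi\psi_x+\left(\tfrac12F_{xx}-(u+\lambda/4)F\right)\psi^2$$

is linear in $F$, and equals $W(\psi,\psi_1)W(\psi,\psi_2)$ when $F=\psi_1\psi_2$. For $\psi=\psi_\pm$ it therefore equals $C_\mp W(\psi_+,\psi_-)^2$. It also tends to zero at $\pm\infty$. Hence $C_\pm=0$, and $C_0\ne0$ because $F(\cdot,\lambda)\not\equiv0$.

It follows that $F\neq0$, $R\ne0$ and $R/F^2=w^2$ in the upper half plane. Since $R$ and $F$ have real coefficients, their roots are real. Order them as $E_0\le\dots\le E_{2g}$ and $\mu_1(x)\le\dots\le\mu_g(x)$.

The function $F/\sqrt R=\pm1/w$ is never real in the upper half plane and behaves like $\lambda^{-1/2}$ at infinity. Its argument thus stays in $(-\pi,0)$. Let $N_F(\xi)$ and $N_R(\xi)$ count the roots greater than a real number $\xi$ that is not a root. Letting $\lambda\to\xi$, we obtain

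$$2N_F(\xi)\le N_R(\xi)\le2N_F(\xi)+2.$$

Taking $\xi$ just below and just above $\mu_j$ gives $E_{2j-2}\le\mu_j\le E_{2j-1}$. This interval is not a point, since otherwise $F(\cdot,E_{2j-1})\equiv0$. Therefore

$$E_0<E_1\le E_2<E_3\le\cdots\le E_{2g},\qquad \mu_j(x)\in[E_{2j-2},E_{2j-1}]. \tag{3.1}$$

### 3.2 Absence of unbounded solutions

We use rescaling and the doubling argument of [13]. Let $u$ be nonsingular of genus $g$, and suppose that

$$M(x)=\sum_{i=0}^{2g}|\partial_x^iu|^{1/(i+2)}$$

is unbounded. For each $l$ there is a point $x_l$ with $M_l=M(x_l)\ge l$ and $M\le2M_l$ on $|x-x_l|\le l/M_l$. To find it, start where $M\ge l$. As long as the second property fails, move by at most $l/M$ to a point where $M$ more than doubles. This process stops, since otherwise the points would converge while $M\to\infty$.

The functions $u_l(y)=M_l^{-2}u(x_l+y/M_l)$ solve Eq.(2.5) with coefficients $b_i/M_l^{2i}$, and their spectral roots are $E_i/M_l^2$. Their derivatives up to order $2g$ are uniformly bounded on $[-l,l]$, and Eq.(2.5) bounds the next derivative. A subsequence therefore converges in $C^{2g+1}_{\rm loc}$ to a real solution $v$ of $K_g[v]=0$. Its derivatives up to order $2g$ are bounded, and $M[v](0)=1$.

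The limit $F_\infty$ of the rescaled polynomials satisfies $\mathcal Q[F_\infty]=\lambda^{2g+1}$. Let $\tilde F,\tilde R$ be the polynomials of least degree attached to $v$. Eq.(2.6) gives

$$\tilde F^2\lambda^{2g+1}=\tilde RF_\infty^2.$$

A nonzero root $E$ of $\tilde R$ would force $\tilde F(\cdot,E)\equiv0$, so all roots of $\tilde R$ are zero. By Eq.(3.1), $v$ has genus zero. Then $\tilde R=\lambda+4v$ gives $v=0$, which contradicts $M[v](0)=1$. We have proved the following.

**Proposition.** *Every nonsingular function of finite genus is bounded and satisfies Eq.(3.1).*

## 4 Nonsingular travelling waves for higher order KdV equations

### 4.1 A positive integral representation

Let $u$ be nonsingular of genus $g$, and let $1\le k<g$. Select $2k+1$ of the roots, including $E_0$ and $E_{2g}$. Call the others $d_1\le\dots\le d_{2r}$, where $r=g-k$, and put

$$H(\lambda)=\prod_{j=1}^{r-1}(\lambda-d_{2j})\prod_{i=1}^{2r}(\lambda-d_i)^{-1/2}.$$

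For $\operatorname{Im}\lambda>0$, the angles $\theta_i=\arg(\lambda-d_i)\in(0,\pi)$ are nondecreasing in $i$. Hence

$$-\arg H=\tfrac12(\theta_1+\theta_{2r})+\tfrac12\sum_{j=1}^{r-1}(\theta_{2j+1}-\theta_{2j})\in(0,\theta_{2r}].$$

Thus $\operatorname{Im}H<0$. Also, $H$ is real and analytic on the real axis outside $[d_1,d_{2r}]$, and $\lambda H\to1$ at infinity. The Herglotz theorem gives $H=\int d\rho(\xi)/(\lambda-\xi)$ for a probability measure $\rho$ on $[d_1,d_{2r}]$. With $h(s)=\prod_{j<r}(1-d_{2j}s)=\sum_lh_ls^l$, this means

$$h(s)A(s)=\int\frac{d\rho(\xi)}{1-\xi s}\prod_{\text{selected}}(1-E_is)^{-1/2}.$$

We now use the Dirichlet average formula [9], also known as Feynman parametrization. For $q_i>0$ and small $s$,

$$\prod_i(1-x_is)^{-q_i}=\Big\langle\big(1-s\textstyle\sum_iw_ix_i\big)^{-\sum_iq_i}\Big\rangle.$$

The average is over the simplex $w_i\ge0$, $\sum w_i=1$, with density proportional to $\prod w_i^{q_i-1}$. We obtain

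$$h(s)A(s)=\int(1-\sigma s)^{-k-3/2}\,d\nu(\sigma), \tag{4.1}$$

where $\nu$ is a probability measure on $[E_0,E_{2g}]$. It has no atoms: for each $\xi$, the function $\sum w_ix_i$ is nonconstant on the simplex because $E_0\ne E_{2g}$.

Take the coefficient of $s^{j-k}$, multiply by $\gamma_j$ and sum over $j$. By Eq.(2.4),

$$\sum_{l=0}^{g-1-k}h_l\,\alpha_{k+l}=\frac1{(3/2)_k}\int\varphi^{(k)}(\sigma)\,d\nu(\sigma). \tag{4.2}$$

For a profile, the left side vanishes by Eq.(2.7). The right side cannot vanish if $\varphi^{(k)}$ is a nonzero polynomial without sign change. Therefore, for nonsingular profiles and $1\le k\le n$,

$$f^{(k)}\text{ does not change sign on }\mathbb R\quad\Longrightarrow\quad g\le k. \tag{4.3}$$

### 4.2 Solutions of genus one and two

Genus zero means that $u$ is constant. In genus one, Eq.(2.5) integrates to Eq.(1.1) with $k_3=2$. A nonconstant bounded real solution requires real roots $r_1<r_2\le r_3$ of the cubic, and is

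$$u=r_1+(r_2-r_1)\operatorname{sn}^2\!\left(\sqrt{\tfrac{r_3-r_1}2}\,(x+\delta),\ \sqrt{\tfrac{r_2-r_1}{r_3-r_1}}\right). \tag{4.4}$$

This is the cnoidal wave, or the soliton when $r_2=r_3$.

In genus two, the relation $G_1=-2u$ and the identity $R=\mathcal Q[F]$ at $\lambda=\mu_j$ give Dubrovin's equations

$$u=\frac{\mu_1+\mu_2}2-\frac14\sum_{i=0}^4E_i,\qquad (\mu_2-\mu_1)^2\mu_{j,x}^2=R(\mu_j). \tag{4.5}$$

For any $E_0<\dots<E_4$, the solutions in which each $\mu_j$ oscillates in its interval give nonsingular functions of genus two. These are the two-gap potentials [2,3]. The cases $E_1=E_2$ and $E_3=E_4$ allowed by Eq.(3.1) are their soliton limits.

Put $I_j=\int_{E_{2j-2}}^{E_{2j-1}}d\lambda/\sqrt R$. Eq.(4.5) gives $|d\mu_1|/\sqrt{R(\mu_1)}=|d\mu_2|/\sqrt{R(\mu_2)}$, so a two-gap potential can be periodic only if $I_1/I_2$ is rational. This ratio is analytic in the $E_i$, and it is nonconstant because $I_2\to\infty$ as $E_4\downarrow E_3$ while $I_1$ stays finite. Almost every two-gap potential is therefore not periodic.

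### 4.3 Solutions for the $(2n+1)$-th order KdV equation

For Eq.(2.2), $f$ is a multiple of $u^n$. We apply Eq.(4.3) with $k=1$ for odd $n$ and with $k=2$ for even $n$. Every function of genus at most one is a profile, so only genus two with even $n$ remains.

Let $U$ be nonsingular of genus two. For $k=1$ we have $h=1$, and Eq.(4.1) says $R^{-1/2}=\int(\lambda-\sigma)^{-5/2}d\nu_U$. Adding $\beta$ to $U$ translates this measure by $-4\beta$. The single condition $a_{n-1}=0$ for $U+\beta$ is thus

$$\int(\sigma-4\beta)^{n-1}d\nu_U(\sigma)=0. \tag{4.6}$$

For even $n$, the left side decreases strictly from $+\infty$ to $-\infty$ as $\beta$ increases. This completes the classification.

**Theorem 1.** *Consider the $(2n+1)$-th order KdV equation (2.2), with $n\ge1$.*

*(i) For odd $n$, the nonsingular profiles are exactly the constants and the functions (4.4).*

*(ii) For even $n$, each nonsingular $U$ of genus two has exactly one real shift $U+\beta$ that is a profile, given by Eq.(4.6). These functions, the constants and the functions (4.4) are all the nonsingular profiles.*

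*Every nonconstant profile has velocity $c=a_n$.*

So the equations of orders $3,7,11,\dots$ have identical nonsingular profiles. Those of orders $5,9,13,\dots$ have identical nonsingular profiles up to additive constants.

Section 5 of [4] argues that the hyperelliptic travelling waves reduce to elliptic ones. For nonsingular waves and odd $n$, Theorem 1 confirms this conclusion, including degenerate elliptic functions. For every even $n$, the nonperiodic waves of section 4.2 are counterexamples.

### 4.4 Solutions for linear combinations of the flows

The hypothesis of Eq.(4.3) forces $n-k$ to be even. For any such pair, take a $k$-gap potential $U$. By Eq.(2.6), $K_n[U]=\sum_{j<k}\eta_jK_j[U]$ with real constants $\eta_j$. Then $U$ is a profile of $u_t=K_n-\sum_{j<k}\eta_jK_j$, whose $f^{(k)}$ is a multiple of $u^{n-k}$. So the bound is attained.

Next suppose that $f'$ changes sign, and let $U$ be a nonperiodic two-gap potential. The function $\epsilon U(\sqrt\epsilon\,x)-\sigma/4$ has roots $\sigma+\epsilon E_i$. Choose $\sigma_\pm$ with $\pm\varphi'(\sigma_\pm)>0$. For small $\epsilon>0$, Eq.(4.2) shows that $\alpha_1$ has opposite signs at $\sigma=\sigma_\pm$. Since $\alpha_1$ is a polynomial in $\sigma$, it vanishes in between, and Eq.(2.7) gives a profile.

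**Theorem 2.** *Consider Eq.(2.3), and let $1\le k\le n$. If $f^{(k)}$ does not change sign, every nonsingular profile has genus at most $k$. This bound is sharp for every admissible pair $(n,k)$. The constants and the functions (4.4) exhaust the nonsingular profiles if and only if $f$ is monotone.*

## 5 Weierstrass type elliptic solutions for higher order KdV equations

We return to Eq.(2.2) and allow poles and complex coefficients. The elliptic solutions of Eq.(1.1) are, up to translation,

$$u=N\wp(x)+\beta,\qquad N=4/k_3.$$

Here $\wp_x^2=4\prod_{i=1}^3(\wp-e_i)=4\wp^3-g_2\wp-g_3$, with distinct $e_i$ of sum zero.

### 5.1 The amplitudes and the first two branches

Differentiation gives

$$\mathcal D\wp^j=\big[(4j+2)\big(j(j+1)-N\big)\wp^j+\text{lower powers of }\wp\big]\wp_x.$$

So each $G_j$ is a polynomial in $\wp$. Unless $N=m(m+1)$ with $1\le m\le n$, the polynomial $G_{n+1}$ has degree $n+1$, and $u$ is not a profile. For $N=m(m+1)$, the degree of $G_j$ equals $j$ for $j\le m$ and never exceeds $m$. The genus is therefore $m$. The four branches of [4] are $m=1,2,3,4$.

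We use the classical description of the Lamé spectral polynomial [6,14]. The operator $\mathcal L=\partial_x^2-m(m+1)\wp$ preserves the four spaces

$$V_\varepsilon^{(m)}=\Big\{P(\wp)\prod_i(\wp-e_i)^{\varepsilon_i/2}:\ \deg P\le\tfrac{m-|\varepsilon|}2\Big\},$$

where $\varepsilon\in\{0,1\}^3$ and $|\varepsilon|=\sum\varepsilon_i\equiv m\pmod 2$. Their total dimension is $2m+1$, and

$$R(\lambda)=\prod_\varepsilon\det\big(\lambda+4\beta-4\mathcal L\,|\,V_\varepsilon^{(m)}\big). \tag{5.1}$$

In particular, $a_j$ is a homogeneous polynomial of degree $j$ in $(\beta,e_1,e_2)$ with rational coefficients. With $z=\wp-e_2$, we have

$$\mathcal Lz^j=(2j-m)(2j+m+1)z^{j+1}+(12j^2-N)e_2z^j+2j(2j-1)(e_2-e_1)(e_2-e_3)z^{j-1}. \tag{5.2}$$

For $m=1$, Eq.(2.8) imposes no condition. Here $F=\lambda-2u-k_2$, and the velocities $c_{2n+1}=a_n$ are generated by

$$1+\sum_{n\ge1}c_{2n+1}s^n=\big[(1-k_2s)^2+2k_1s^2(1-k_2s)+4k_0s^3\big]^{-1/2}.$$

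This consequence of the standard theory reproduces $c_3,\dots,c_9$ of [4].

For $m=2$, the only condition is $a_{n-1}=0$. It has degree exactly $n-1$ in $\beta$, because $A=(1+4\beta s)^{-m-1/2}$ when all $e_i$ vanish.

For general $m$, put $Q=\sum_{j=0}^{n-m}a_j\lambda^{n-m-j}$. Then Eq.(2.8) is equivalent to

$$\lambda^{n+1/2}R^{-1/2}=Q+O(\lambda^{-m})\qquad(\lambda\to\infty). \tag{5.3}$$

### 5.2 Finiteness of the third and later branches

Let $m\ge3$. We show that Eq.(2.8) has no solution $[\beta:e_1:e_2]\in\mathbb P^2$ on the line $e_2=e_3$.

If all $e_i$ vanish, then $\beta\neq0$ and no $a_j$ with $j\ge0$ vanishes. Otherwise we scale to $12e_2=1$. The operator $\mathcal L$ is then triangular with respect to the order of vanishing at $z=0$. Eq.(5.2) with $j=\kappa/2$ gives the Pöschl–Teller spectrum

$$R=(\lambda-b)\prod_{\kappa=1}^m(\lambda-b-\kappa^2)^2$$

for a constant $b$. Multiply Eq.(5.3) by $\prod_\kappa(\lambda-b-\kappa^2)$ and take polynomial parts. With $y=\lambda-b$, it follows that

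$$\sum_{j=0}^n\binom{n+1/2}{j}b^jy^{n-j}$$

takes the same value at $y=1,4,9$. This is false for $b=0$. For $b\ne0$, we divide by the constant term and put $T=4/b$. Then

$$\Psi(T)=\Psi(4T)=\Psi(9T), \tag{5.4}$$

$$\Psi(T)=\sum_{i=1}^n\omega_iT^i,\qquad \omega_i=\frac{n(n-1)\cdots(n-i+1)}{2^i\cdot3\cdot5\cdots(2i+1)}.$$

The number $T$ is algebraic. Let $\operatorname{ord}$ be a 2-adic valuation on $\overline{\mathbb Q}$ with $\operatorname{ord}2=1$. We have $\operatorname{ord}\omega_i\ge\operatorname{ord}n-i$, with equality for $i=1$. We also have

$$\operatorname{ord}\omega_i-\operatorname{ord}\omega_n=(n-i)-\operatorname{ord}\big((n-i)!\big)\ge0.$$

Consider the equation $\sum_i(1-4^i)\omega_iT^i=0$. If $\operatorname{ord}T>1$, the first term alone has least valuation. If $\operatorname{ord}T<0$, the last term alone does. Both are impossible, so $0\le\operatorname{ord}T\le1$. It follows that

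$$\operatorname{ord}\Psi(T)=\operatorname{ord}\Psi(4T)\ge\operatorname{ord}n+1.$$

Put $\vartheta=T\,d/dT$. The recurrence $(4i+6)\omega_{i+1}=(n-i)\omega_i$, with $\omega_0=1$, gives

$$\vartheta\Psi=nq+(nq-\tilde q)\Psi,\qquad q=\frac T{T+4},\quad\tilde q=\frac2{T+4}.$$

At our point, $q$ is a 2-adic unit and $\tilde q$ is integral. Hence $\operatorname{ord}\vartheta\Psi(T)=\operatorname{ord}n$. Since $\vartheta q=q-q^2$ and $\vartheta\tilde q=-q\tilde q$, every $\vartheta^r\Psi(T)$ has valuation at least $\operatorname{ord}n$. The same then holds for every $T^r\Psi^{(r)}(T)$. In the Taylor expansion

$$\Psi(9T)-\Psi(T)=\sum_{r\ge1}\frac{8^r}{r!}T^r\Psi^{(r)}(T),$$

the first term has valuation $\operatorname{ord}n+3$, and all others have larger valuation. The sum is nonzero, contradicting Eq.(5.4).

By symmetry, every solution has three distinct $e_i$. Every curve in $\mathbb P^2$ meets the line $e_2=e_3$, so the solution set is finite. For $m=3$, it is the intersection of the curves $a_{n-1}=0$ and $a_{n-2}=0$. By Bézout's theorem it has $(n-1)(n-2)$ points, counted with multiplicity.

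### 5.3 A bound on the amplitude for all orders

We now show that there is no solution for large $m$, whatever $n$ is. A solution produces a polynomial $S$ of degree at most $m+1$. We will see that the roots of $R$ cluster $p$-adically, and that this forces $S$ to have more zeros than its degree allows.

Suppose that Eq.(5.3) holds. Then $Y=Q^2R\lambda^{-2n-1}=1+O(\lambda^{-n})$. Hence the polynomial

$$S=\lambda QR\,\frac{Y'}Y\qquad\text{satisfies}\qquad\deg S\le m+1. \tag{5.5}$$

By the prime number theorem, for all large $m$ there is a prime $p>100$ such that

$$2m+1=49p+d,\qquad0<d\le p/20.$$

In particular, $m>24p$ and $2m+1\le p^2/2$. Embed $\mathbb Q(\beta,e_1,e_2)$ in $\mathbb C_p$, with $|p|=1/p$. Let $\mathcal O$ be the ring of integers, and let a bar denote reduction to the residue field. Rescale so that $\max|e_i|=1$. Then the $\bar e_i$ are not all equal.

**i) A congruence for the eigenvalues.** On $(\mathcal O/p)[z,z^{-1}]$, the operator $\mathcal L$ commutes with $z^p$. In a basis of $p$ consecutive powers of $z$ over $(\mathcal O/p)[z^{\pm p}]$, Eq.(5.2) gives a cyclic tridiagonal matrix.

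The only terms of its characteristic polynomial $\chi$ that could involve $z^{\pm p}$ contain the product of all raising coefficients or of all lowering coefficients. These products vanish, because of the indices with $2j\equiv m$ and $j\equiv0$ respectively. So $\chi$ is monic of degree $p$ with constant coefficients, and $\chi(\mathcal L)=0$. This is the usual $p$-curvature construction [15]. We lift $\chi$ to a monic polynomial over $\mathcal O$.

Modulo $p$, the functions $(\wp-e_i)^{1/2}$ and $(\wp-e_i)^{(p+1)/2}$ have the same logarithmic derivative. Replacing the first by the second embeds each $V^{(m)}_\varepsilon$ modulo $p$ in the polynomials of degree at most $(m+3p)/2$, compatibly with $\mathcal L$. Consequently, every eigenvalue $B$ of $\mathcal L$ on $V_\varepsilon^{(m)}$ satisfies

$$|B|\le1,\qquad|\chi(B)|\le1/p. \tag{5.6}$$

**ii) Multiplicities in the residue field.** We claim that every root of $\bar\chi$ has multiplicity at most $0.3p$.

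If two of the $\bar e_i$ coincide, label them $\bar e_2=\bar e_3\ne0$. By Eq.(5.2), the roots are $(12j^2-N)\bar e_2$ with $j\in\mathbb F_p$, and the multiplicities are at most two.

Now let the $\bar e_i$ be distinct, and put $2m'+1=p-d$. Then $m'(m'+1)\equiv N\pmod p$. Over the residue field, $\mathcal L$ acts on the four spaces $V_\varepsilon^{(m')}$, and $\bar\chi(\mathcal L)$ annihilates them by the same embedding. The raising coefficients $(2j-m')(2j+m'+1)$ are nonzero for $0\le2j<m'$. Each space is therefore cyclic, and its characteristic polynomial divides $\bar\chi$.

These four polynomials are pairwise coprime. Indeed, suppose that eigenfunctions $\psi_1,\psi_2$ in different spaces have the same eigenvalue. Their Wronskian has derivative zero. Its square has the form $(\wp-\bar e_i)P(\wp)^2$ and has degree at most $2m'+1<p$, so it is constant and hence zero. Then $(\psi_1/\psi_2)^2$ is a rational function of degree less than $p$ with derivative zero, so it is constant. This is impossible, since it has odd order at some $\bar e_i$.

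The product of the four polynomials has degree $p-d$, and each has degree at most $m'/2+1$. So the multiplicities in $\bar\chi$ are at most $m'/2+1+d\le0.3p$, as claimed.

The polynomials of degree at most $J$ form an invariant space whenever $2J\equiv m\pmod p$. Each reduced $V_\varepsilon^{(m)}$ embeds in such a space of dimension at most $m/2+3p$. Lowering $J$ in steps of $p$ gives quotients with characteristic polynomial $\bar\chi$, and one last piece of dimension less than $p$. The number of eigenvalues $B$ in any one residue class, over all four spaces, is therefore at most

$$4\big(0.3(m/2+3p)+p\big)=0.6m+7.6p.$$

By Eq.(5.1), the roots of $R$ are $4(B-\beta)$. Those of absolute value less than one come from a single residue class of $B$. Counting with multiplicity, we obtain

$$\#\{E:R(E)=0,\ |E|\ge1\}\ \ge\ 1.4m+1-7.6p. \tag{5.7}$$

In particular, $Y$ is not constant, and $S\ne0$.

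**iii) Zeros of $S$.** Put $X(\lambda)=4^p\chi(\beta+\lambda/4)$, and let $Z_P$ denote the number of zeros of a polynomial $P$ in a given disc. We claim that each root $E$ counted in Eq.(5.7) lies in a closed disc of radius less than one on which

$$Z_S\ge Z_R-2Z_X. \tag{5.8}$$

Consider the discs $|\lambda-E|\le r<1$, none of which contains $0$. We use the multiplicative Gauss norms $\|\sum c_i(\lambda-E)^i\|_r=\max|c_i|r^i$ and logarithms to base $p$. The function $\log\|P\|_r$ is continuous and piecewise linear in $\log r$, with slope $Z_P$ [16]. Define

$$y=-\log\big(r\|Y'/Y\|_r\big),\qquad\tau=\log\|X\|_r.$$

Their slopes are $Z_Q+Z_R-Z_S-1$ and $Z_X\le p$, respectively.

The partial fraction expansion of $Y'/Y$ shows that $y\ge0$. For all but finitely many $r$, the Laurent series of $(\lambda-E)Y'/Y$ at radius $r$ has constant term $2Z_Q+Z_R$. This positive integer thus has $p$-adic valuation at least $y$, so

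$$2Z_Q+Z_R\ge p^{\lceil y\rceil}. \tag{5.9}$$

By Eq.(5.6), $\tau=-1$ at some radius, and $\tau\to0$ as $r\to1$.

Suppose that Eq.(5.8) fails for every $r<1$. Then the slope of $y$ is at least $Z_Q+2Z_X$. So $y$ and $y-2\tau$ are nondecreasing, and $y>1$ once $\tau>-1/2$.

On the interval where $j-1<y\le j$, with $j\ge2$, Eq.(5.9) and $Z_R\le p^2/2$ give $Z_Q\ge p^j/4$. This interval has length at most $4p^{-j}$ in $\log r$, and $\tau$ increases on it by at most $4p^{1-j}$. Summing over $j$ gives

$$\tau\le-\frac12+\frac4{p-1}<0$$

for all $r<1$. This contradicts $\tau\to0$ and proves the claim.

Choose one such disc for each $E$, and keep the maximal ones, which are disjoint. Adding Eq.(5.8) over these discs and using Eq.(5.7) and $m>24p$, we find

$$\deg S\ge1.4m+1-9.6p>m+1.$$

This contradicts Eq.(5.5). The choice of $p$ did not depend on $n$. Together with sections 5.1 and 5.2, this proves our last result.

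**Theorem 3.** *An elliptic function $N\wp+\beta$ with $N\ne0$ can be a profile of the $(2n+1)$-th order KdV equation only if $N=m(m+1)$ with $1\le m\le n$. For these values the following hold.*

*I) For $m=1$, every lattice and every $\beta$ give a profile.*

*II) For $m=2$, every lattice admits exactly $n-1$ values of $\beta$, counted with multiplicity.*

*III) For $m=3$, there are exactly $(n-1)(n-2)$ solutions $[\beta:e_1:e_2]$, counted with multiplicity. None of them has a degenerate elliptic curve.*

*IV) For $m\ge4$, there are at most finitely many solutions $[\beta:e_1:e_2]$. There is an absolute constant $m_0$ such that there are none for $m\ge m_0$.*

The count in III) distinguishes the orderings of the $e_i$. For $n=3$ it gives two points, both on the equianharmonic lattice. For $n=4$ it gives the six orderings for a single lattice. Both agree with the third branches found in [4].

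## 6 Summary and Discussions

We have classified the real nonsingular travelling waves of the Lax type KdV equations of all orders. Although the general complex wave has genus $n$, regularity on the real line forces the spectral roots to be real. The positivity in Eq.(4.1) then reduces the genus to at most one for odd $n$ and at most two for even $n$. For combinations of flows, the same argument shows that monotonicity of the dispersionless velocity is exactly the condition under which no profiles occur beyond those of the third order equation.

For the Weierstrass ansatz, we have extended the computations of [4] from $n\le4$ to all $n$. Each of the first three branches occurs at every order where its amplitude is allowed, and the number of branches stays bounded as the order grows.

For a rectangular lattice and real $\beta$, the answer is complete. A shift by the imaginary half period makes the solution nonsingular, so Theorem 1 applies. Only $m=1$ occurs for odd $n$. For even $n$, $m=2$ also occurs, with exactly one value of $\beta$.

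For general complex parameters, we have not excluded isolated solutions with $4\le m<m_0$, and we have not optimized $m_0$. These cases impose at least three conditions on two parameters. We conjecture that $m_0=4$.
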